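# There are exactly eighteen limit varieties of aperiodic monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** A limit variety is a minimal non-finitely based variety. Fourteen limit varieties of aperiodic monoids have been found since 2005. We construct four more, each generated by a finite monoid, and prove that the list is now complete. This characterizes the hereditarily finitely based varieties of aperiodic monoids and answers a question of Gusev and Sapir in the negative. It follows that the hereditary finite basis property of a finite aperiodic monoid is decidable in polynomial time.

## 1. Introduction

All varieties are varieties of monoids. A variety is *finitely based* (FB) if it is defined by finitely many identities, and *hereditarily finitely based* (HFB) if all its subvarieties are FB. A *limit variety* is a non-FB variety whose proper subvarieties are FB. By Zorn's lemma, a variety is HFB if and only if it contains no limit variety. An overline denotes the left-right dual of a variety, monoid, word or identity.

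There are uncountably many limit varieties of periodic groups [10]. Work on classification has therefore concentrated on *aperiodic* monoids, those whose subgroups are trivial.

### Previous results

The following fourteen limit varieties of aperiodic monoids are known. Their definitions are collected in [7, Section 2].

| Varieties | Number | Found by |
|---|---|---|
| $\mathbb M(xzxyty)$ and $\mathbb M(xyzxty,\,xzytxy)$ | 2 | Jackson [9] |
| $\mathbb A^1\vee\overline{\mathbb A^1}$ | 1 | Zhang and Luo [19] |
| $\mathbb J$ and its dual | 2 | Gusev [2] |
| $\mathbb K^1$ and its dual | 2 | Gusev and Sapir [6] |
| $\mathbb J_1$, $\mathbb J_2$ and their duals | 4 | Gusev, Li and Zhang [5] |
| $\mathbb A^1\vee\mathbb E^1\{\sigma_2\}$ and its dual | 2 | Sapir [17] |
| $\mathbb A_0^1\vee\mathbb E^1\{\sigma_2\}\vee\overline{\mathbb E^1\{\sigma_2\}}$ | 1 | Gusev and Sapir [7] |

Limit varieties have been classified for aperiodic monoids with central idempotents [11] or commuting idempotents [3], for $\mathcal J$-trivial monoids [6], and for monoids satisfying $xyxz\approx xyxzx$ [5]. Gusev [4] recently solved the related problem of describing the Cross varieties of aperiodic monoids.

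The strongest general result on limit varieties is a reduction to the variety
$$\mathbf W=\operatorname{var}\{xtx\approx x^2tx\approx xtx^2,\ (xy)^2\approx x^2y^2\}.$$

**Reduction Theorem** (Gusev and Sapir [7, Sorting Lemma 2]). *A variety of aperiodic monoids that is not HFB either contains one of the fourteen varieties above or is contained in $\mathbf W$.*

Gusev and Sapir ask whether every monoid in $\mathbf W$ is finitely based [7, Question 1].

### New results

Let $M_1$ and $M_2$ be the syntactic monoids of the regular languages
$$
\begin{aligned}
L_1&=\{z,p,x,y\}^*\,z\,p^+x\,\{p,x,y\}^*\;t_1\,z^*\,t_2\,x^*\,t_3\,y^*,\\
L_2&=\{z,x,y\}^*\,z\,x\,\{x,y\}^*\;t_1\,z^*\,t_2\,x^*\,t_3\,z^*.
\end{aligned}
$$
Let $\mathbf N_i$ be the variety generated by the finite monoid $M_i$.

**Theorem A.** *There are exactly eighteen limit varieties of aperiodic monoids: the fourteen above and $\mathbf N_1,\overline{\mathbf N}_1,\mathbf N_2,\overline{\mathbf N}_2$. A variety of aperiodic monoids is HFB if and only if it contains none of them.*

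The main step is a complete solution inside $\mathbf W$. To state it, fix a countably infinite alphabet $\mathcal X$ and further letters $t_1,t_2,\dots$. For $a_0,\dots,a_m\in\mathcal X^*$, write
$$a_0|a_1|\cdots|a_m\quad\text{for}\quad \hat a_0\,t_1\,\hat a_1\cdots t_m\,\hat a_m,$$
where $\hat a$ is obtained from $a$ by squaring every letter. The words $a_i$ are called *blocks*. Consider the identities
$$
\begin{aligned}
\alpha:&\quad zpxy\,|\,z\,|\,x\,|\,y\ \approx\ zpxy\cdot z\,pyx\,pxy\,|\,z\,|\,x\,|\,y,\\
\beta:&\quad zxy\,|\,z\,|\,x\,|\,z\ \approx\ zxy\cdot z\,yx\,xy\,|\,z\,|\,x\,|\,z .
\end{aligned}
$$

**Theorem B.** *For a subvariety $\mathbf V$ of $\mathbf W$ the following are equivalent.*

1. *$\mathbf V$ is HFB.*
2. *$\mathbf V$ contains none of $M_1,\overline M_1,M_2,\overline M_2$.*
3. *$\mathbf V$ satisfies $x\approx x^2$, or it satisfies all of $\alpha,\overline\alpha,\beta,\overline\beta$.*

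*The limit subvarieties of $\mathbf W$ are the four distinct varieties $\mathbf N_1,\overline{\mathbf N}_1,\mathbf N_2,\overline{\mathbf N}_2$.*

In particular, the question of Gusev and Sapir has a negative answer. The classification also makes the hereditary finite basis property decidable.

**Theorem C.** *There are finitely many FB varieties $\mathbf H_1,\dots,\mathbf H_r$ such that a variety of aperiodic monoids is HFB if and only if it is contained in one of them. It is decidable in polynomial time, from the multiplication table, whether a finite aperiodic monoid generates an HFB variety. It is also decidable whether a variety of aperiodic monoids given by finitely many identities is HFB.*

The proof of Theorem B occupies Sections 3–7 and does not use the Reduction Theorem. Theorems A and C do use it.

Several general techniques below are standard: sorting by adjacent transpositions (see [15]), Higman's lemma [8], and bounding the number of letters in a basis, which goes back to Perkins [13]. The use of syntactic monoids to present limit varieties follows Sapir [17].

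## 2. Preliminaries

The *content* $\operatorname{con}(a)$ of a word $a$ is its set of letters. A letter is *simple* in $a$ if it occurs once, and *multiple* if it occurs more than once. The words $\operatorname{ini}(a)$ and $\operatorname{fin}(a)$ retain the first and the last occurrence of each letter, respectively. The word $a[Y]$ retains only the letters in $Y$. The empty word is $1$, and substitutions may send letters to $1$.

If $a=gzr$ with $z\notin\operatorname{con}(r)$, the *trace* of the letter $z$ in $a$ is
$$\pi_z(a)=\operatorname{ini}(r).$$
Two words have *the same traces* if they have the same content and each of their letters has the same trace in both. The traces of $a$ determine $\operatorname{fin}(a)$.

Let
$$Q=\langle e,b,c\mid e^2=e,\ eb=b,\ ce=c,\ ec=be=cb=0\rangle\cup\{1\}=\{1,e,b,c,bc,0\}.$$
By a *band* we mean an idempotent monoid. We use four known facts.

**Fact 2.1** ([12, Proposition 4.3]). *The monoid $Q$ satisfies $u\approx v$ if and only if $u=a_0s_1a_1\cdots s_ma_m$ and $v=b_0s_1b_1\cdots s_mb_m$, where $s_1,\dots,s_m$ are exactly the simple letters of each side and $\operatorname{con}(a_i)=\operatorname{con}(b_i)$ for all $i$.*

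**Fact 2.2** (a case of [17, Lemma 4.3]; see the proof of [7, Theorem 6.3]). *Every subvariety of $\mathbf W$ that does not contain $Q$ is FB.*

**Fact 2.3** ([1]). *Finitely generated bands are finite. Bands satisfy $uwv\approx uv$ whenever $\operatorname{con}(w)\subseteq\operatorname{con}(u)=\operatorname{con}(v)$.*

**Fact 2.4** ([18] and [7, Proposition 4.1, Fact 4.7]). *The variety $\mathbf R_3=\operatorname{var}\{x\approx x^2,\ xyz\approx xyzxzyz\}$ satisfies $u\approx v$ if and only if $\operatorname{ini}(u)=\operatorname{ini}(v)$ and $u,v$ have the same traces. Every variety of bands that does not contain $\overline{\mathbf R}_3$ is contained in $\mathbf R_3$.*

The two sides of $\overline\alpha$ differ only in the last block. Both versions of that block have initial part $yxpz$ and end with $yxpz$. The same holds for $\overline\beta$ with $yxz$. This gives the following.

**Observation 2.5.** *Corresponding blocks of the two sides of $\overline\alpha$ are equal in $\mathbf R_3$, and likewise for $\overline\beta$.*

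## 3. One-sided identities

In this section $\mathbf V$ is a subvariety of $\mathbf W$.

In a monoid from $\mathbf W$ the squares are exactly the idempotents, and they form a submonoid. So an identity in bar notation holds if and only if it holds whenever the letters of $\mathcal X$ take idempotent values and the bars take arbitrary values. In a valid identity we may therefore:

- replace a block by a word equal to it in bands;
- substitute words for letters;
- erase corresponding bars;
- multiply corresponding blocks by a word on either side.

A *context* is an expression $D=D_1|\cdots|D_m$ with $m\ge1$. Its blocks may be empty. Substitutions and the restriction $D[Y]$ act on each block. Write $D\le E$ if there is a nondecreasing map $\varphi$ with $\operatorname{con}(D_i)\subseteq\operatorname{con}(E_{\varphi(i)})$ for all $i$.

For $a,b\in\mathcal X^*$, write $a\sim_D b$ if $\operatorname{con}(a)=\operatorname{con}(b)$ and $\mathbf V$ satisfies
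$$ca|D\approx cb|D$$
for a word $c$ with $\operatorname{con}(c)=\operatorname{con}(a)$. By Fact 2.3 the choice of $c$ is immaterial, so $\sim_D$ is an equivalence relation.

Taking $c=a$ shows that $a\sim_D b$ is expressed by the identity $a|D\approx ab|D$. We call this a *right identity*, and its dual a *left identity*. Both $\alpha$ and $\beta$ are right identities.

**Lemma 3.1.** *Let $a\sim_D b$ and $w\in\mathcal X^*$.*

*(a) If $\theta$ is a substitution and $\theta(D)\le w|E$, then $\theta(a)w\sim_E\theta(b)w$.*

*(b) $wa\sim_D wab$.*

*Proof.* (a) Bands satisfy $h\approx hgh$ when $\operatorname{con}(g)\subseteq\operatorname{con}(h)$. So the blocks of $\theta(D)$ can be inserted, in order, as factors of the blocks of $w|E$ without changing its value. Hence $ca|D\approx cb|D$ yields
$$\theta(c)\theta(a)w|E\approx\theta(c)\theta(b)w|E.$$
Multiply on the left by $w$, and note that $w\theta(c)$ has the same content as $\theta(a)w$.

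(b) Multiply $a|D\approx ab|D$ on the left by $waw$. ∎

In particular, $a\sim_D b$ implies $a\sim_E b$ whenever $D\le E$. Also, $a\sim_D b$ depends only on $D[\operatorname{con}(a)]$.

**Lemma 3.2.** *If $Q\in\mathbf V$, then $\mathbf V$ is defined within $\mathbf W$ by its right and left identities.*

*Proof.* Within $\mathbf W$, any occurrence of a multiple letter may be squared. By Fact 2.1, each identity of $\mathbf V$ is therefore equivalent within $\mathbf W$ to an identity
$$a_0|\cdots|a_m\approx b_0|\cdots|b_m,\qquad \operatorname{con}(a_j)=\operatorname{con}(b_j).$$
We may assume that the two end blocks are empty. Fix $0<i<m$ and put
$$C=b_0|\cdots|b_{i-1},\qquad D=a_{i+1}|\cdots|a_m.$$
Multiply block $j$ on both sides by $b_j$ if $j<i$, and by $a_j$ if $j>i$. By Fact 2.3 this gives
$$C|a_i|D\approx C|b_i|D.\tag{1}$$

In (1), delete the letters outside $\operatorname{con}(a_i)$, erase the bars to the left of block $i$, and multiply on the left by $a_i$. This shows that $a_i\sim_D b_i$. So $\mathbf V$ satisfies the right identity $a_i|D\approx a_ib_i|D$. Dually, it satisfies the left identity $C|b_i\approx C|a_ib_i$.

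These two identities imply (1). The identities (1) for $i=1,\dots,m-1$ imply the original identity. ∎

Call $\mathbf V$ *tame* if $a\sim_D b$ for every $D$ whenever $a$ and $b$ have the same traces.

**Lemma 3.3.** *Suppose that $\overline{\mathbf V}$ satisfies $a|D\approx b|D$, where $\operatorname{con}(a)=\operatorname{con}(b)$ and $\pi_z(a)\neq\pi_z(b)$ for some $z$. Then $\mathbf V$ is tame. In particular, $\mathbf V$ is tame if it satisfies $\overline\beta$.*

*Proof.* Write $g\mathrel\kappa h$ if $\operatorname{con}(g)=\operatorname{con}(h)$ and $\mathbf V$ satisfies $c|g\approx c|h$ for a word $c$ of that content. The identity then holds with $c$ replaced by any $c'$ whose content includes $\operatorname{con}(c)$, because $c'\approx c'cc'$ in bands. It follows that $\kappa$ is a fully invariant congruence on $\mathcal X^*$ containing $(x,x^2)$. It is thus the equational theory of a variety of bands.

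Take the dual of the given identity, delete the letters outside $\operatorname{con}(a)$, erase all bars but the last, and multiply on the left by $a$. This gives $\overline a\mathrel\kappa\overline b$. By Fact 2.4, the variety defined by $\kappa$ does not contain $\overline{\mathbf R}_3$, so it lies in $\mathbf R_3$.

If $g$ and $h$ have the same traces, then $g\approx gh$ holds in $\mathbf R_3$. So $\mathbf V$ satisfies $g|g\approx g|gh$. Erasing the bar gives $g\sim_D h$ for every $D$. ∎

**For the rest of this section $\mathbf V$ is tame.**

Let $u,v$ be words of equal content that do not contain the letter $z$. Write
$$u\equiv_{z,D}v\quad\text{if}\quad zuw\sim_D zvw,\ \text{ where }\operatorname{con}(w)=\operatorname{con}(u).$$
Again the choice of $w$ is immaterial, and this is an equivalence relation. In this notation,
$$\alpha\ \text{ says }\ pxy\equiv_{z,\;z|x|y}pyx,\qquad\qquad \beta\ \text{ says }\ xy\equiv_{z,\;z|x|z}yx .$$

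**Lemma 3.4.**

*(a) If $a\sim_D b$ and all letters of $Y$ occur in both $\pi_z(a)$ and $\pi_z(b)$, then $\pi_z(a)[Y]\equiv_{z,D}\pi_z(b)[Y]$.*

*(b) If $\rho$ is a permutation of $\pi_z(a)$ and $\pi_z(a)\equiv_{z,D}\rho$, then $a\sim_D a'$ for a word $a'$ in which $z$ has trace $\rho$ and every other letter has the same trace as in $a$.*

*(c) Let $u\equiv_{z,D}v$. Let $\theta$ be a substitution and $s$ a word such that $z'=\theta(z)$ is a letter not occurring in $\theta(u)s$. If $\theta(D)\le\theta(u)|E$, then $\theta(u)s\equiv_{z',E}\theta(v)s$.*

*Proof.* (a) Delete the letters outside $Y\cup\{z\}$ and multiply on the right by a word $w$ of content $Y$. The resulting words have the same traces as $z\,\pi_z(a)[Y]\,w$ and $z\,\pi_z(b)[Y]\,w$, respectively.

(b) Write $a=gzr$ with $z\notin\operatorname{con}(r)$, and put $\pi=\pi_z(a)$. The words $a$ and $gz\pi r$ have the same traces. Since $z\pi r\sim_D z\rho r$, Lemma 3.1(b) shows that $a'=gz\pi r\,z\rho r$ is as required.

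(c) Apply Lemma 3.1(a) to $zuw\sim_D zvw$, with the right multiplier $s\theta(u)s$. Deleting the factor $\theta(w)$ from each resulting word changes no trace. ∎

Let $x\ne z$ be letters. Relative to a context $D$, say that $x$ is

- *late for $z$* if $z|x\le D$, and *early for $z$* otherwise;
- *free for $z$* if $xq\equiv_{z,D}qx$, where $q\neq x,z$ is a letter not occurring in $D$.

Thus $x$ is early for $z$ when every block containing $x$ strictly precedes every block containing $z$. This includes the case in which one of the two letters is absent from $D$. All three notions are invariant under renaming letters.

**Lemma 3.5.** *The following hold relative to any context $D$.*

*(a) If $x$ is free for $z$ and $D[z,x]\le x|E$, then $x$ is free for $z$ in $E$.*

*(b) If $x$ is free for $z$, then $uxys\equiv_{z,D}uyxs$ for every letter $y\ne z$ and all words $u,s$ not containing $z$.*

*(c) If $x\neq y$, $xy\equiv_{z,D}yx$ and $y$ is early for $z$, then $x$ is free for $z$.*

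*(d) If $a\sim_D b$ and the letters $z,x$ are ordered differently in $\operatorname{fin}(a)$ and $\operatorname{fin}(b)$, then $zx\sim_D xz$, and each of $z,x$ is free for the other.*

*(e) Let $a\sim_D b$. Let $p,q$ be distinct letters of $\pi_z(a)$, neither of them free for $z$, with $q$ early for $z$. Then $\pi_z(b)[p,q]=\pi_z(a)[p,q]$.*

*Proof.* (a) This is a case of Lemma 3.4(c).

(b) Substitute $u$, and then $uy$, for the auxiliary letter $q$. Lemma 3.4(c) gives
$$uxys\equiv_{z,D}xuys\equiv_{z,D}uyxs.$$

(c) Let $\theta$ fix $z$ and $x$, send $y$ to a new letter $q$, and delete all other letters. Since $y$ is early for $z$, we have $\theta(D)\le xq|D$. Apply Lemma 3.4(c).

(d) Deleting all other letters and using tameness gives $zx\sim_D xz$. Hence $zxqx\sim_D xzqx$ for a new letter $q$. By Lemma 3.4(a), $x$ is free for $z$. The other assertion is symmetric.

(e) By (d), both letters occur in $\pi_z(b)$. If their order changed, then Lemma 3.4(a) and part (c) would make $p$ free for $z$. ∎

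The identity $\beta$ says that $x$ is free for $z$ in $z|x|z$. We also need the stronger condition
$$\gamma:\quad x\text{ is free for }z\text{ in the context }z|x .$$
If $\gamma$ holds, then by Lemma 3.5(a) every letter that is late for $z$, in any context, is free for $z$. So by Lemma 3.5(b), **$\gamma$ implies $\alpha$**.

## 4. The finite basis theorem

**Theorem 4.1.** *Every subvariety $\mathbf V$ of $\mathbf W$ that satisfies $\alpha,\overline\alpha,\beta,\overline\beta$ is FB.*

*Proof.* By Fact 2.2 we may assume that $Q\in\mathbf V$. Let $\mathbf V'\supseteq\mathbf V$ be the subvariety of $\mathbf W$ defined by those right and left identities of $\mathbf V$ that involve at most four letters of $\mathcal X$. The number of bars is not restricted.

The variety $\mathbf V'$ is FB. Indeed, over four fixed letters there are only finitely many pairs $(a,b)$ up to equality in bands. For each pair, consider the contexts $D$ over these letters with $a\sim_D b$. Regard them as words over the finite alphabet of possible block contents. By Higman's lemma, there are finitely many of them such that every other lies above one of these in the order $\le$. By Lemma 3.1(a), these finitely many contexts suffice. Left identities are treated dually.

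We prove that $\mathbf V'=\mathbf V$. Both varieties satisfy $\alpha,\overline\alpha,\beta,\overline\beta$, so both are tame. Use $\sim$ and $\equiv$ for $\mathbf V$, and $\sim'$ and $\equiv'$ for $\mathbf V'$. The relations $\sim_D$ and $\sim'_D$ agree on words in at most four letters. In particular, "free" has the same meaning in both varieties.

By Lemma 3.2 and duality, it suffices to prove
$$a\sim_D b\quad\Longrightarrow\quad a\sim'_D b.\tag{2}$$
Fix the context $D$.

**Step 1: reordering one trace.** Say that distinct letters $x,y$ *commute after $z$* if $xy\equiv_{z,D}yx$. This holds if one of them is free for $z$. By $\alpha$ with $p\mapsto1$, it also holds if both are late for $z$.

We claim that if $x,y$ commute after $z$, then
$$uxys\equiv'_{z,D}uyxs\tag{3}$$
for all $u,s$ not containing $z$. If both letters are late for $z$, then $z|x|y\le D$ or $z|y|x\le D$. So (3) follows from $\alpha$ by Lemma 3.4(c), with $p\mapsto u$. If one letter is early, the other is free by Lemma 3.5(c). Then (3) follows from Lemma 3.5(b), applied in $\mathbf V'$.

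Call a permutation $\rho$ of $\pi_z(a)$ *permitted* if any two letters ordered differently in $\rho$ and $\pi_z(a)$ commute after $z$. One can reach $\rho$ from $\pi_z(a)$ by adjacent transpositions of such pairs. By (3) and Lemma 3.4(b), we can therefore replace one trace of $a$ by a permitted permutation, keeping all other traces and staying in the same $\sim'_D$-class.

We now prove (2) by induction on the number of pairs of letters ordered differently in $\operatorname{fin}(a)$ and $\operatorname{fin}(b)$.

If there are none, each $\pi_z(b)$ is a permitted permutation of $\pi_z(a)$ by Lemma 3.4(a). Replacing the traces one at a time and using tameness gives $a\sim'_D b$.

Otherwise, choose a factor $zx$ of $\operatorname{fin}(a)$ such that $x$ precedes $z$ in $\operatorname{fin}(b)$. Put $S=\operatorname{con}(\pi_x(a))$, so that $\operatorname{con}(\pi_z(a))=S\cup\{x\}$. By Lemma 3.5(d), $zx\sim_D xz$, and each of $z,x$ is free for the other. Our aim is to make their traces agree on $S$ and then interchange the two letters.

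Write $\{z,x\}=\{e,f\}$, where $e$ occurs in the first block of $D$ that contains either letter. If neither occurs in $D$, choose arbitrarily. A letter of $S$ that is early for $e$ is also early for $f$.

**Step 2: the two traces are compatible.**

*Claim. Let $p,q\in S$ be distinct, with $q$ early for $e$. Suppose that neither letter is free for $z$ or for $x$. Then $p,q$ have the same order in $\pi_z(a)$ and $\pi_x(a)$.*

Suppose not. By Lemma 3.5(e), $\pi_z(b)[p,q]=\pi_z(a)[p,q]$. Let $\theta$ send $f$ to $e$ and fix all other letters, and put $D^*=\theta(D)$. Then
$$\theta(a)\sim_{D^*}\theta(b),\qquad \pi_e(\theta(a))=\pi_x(a),\qquad \pi_e(\theta(b))=\pi_z(b).$$
So $pq\equiv_{e,D^*}qp$ by Lemma 3.4(a). The letter $q$ is still early for $e$ in $D^*$. By Lemma 3.5(c),
$$p\text{ is free for }e\text{ in }D^*.\tag{4}$$

If $p$ is early for $e$ in $D$, then $D^*[e,p]\le p|D$. Then (4) and Lemma 3.5(a) make $p$ free for $e$ in $D$, a contradiction.

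So $p$ is late for $e$ in $D$. As $p$ is not free for $e$, the condition $\gamma$ fails. Since $f$ is free for $e$, it follows that $D[e,f]\not\le e|f$. Hence $f|e\le D$.

Let $I_e$ be the interval of block positions from the first to the last occurrence of $e$ in $D$, and define $I_f$ likewise. These intervals meet, because $f|e\le D$ and $e$ starts no later than $f$. So $I_e\cup I_f$ is an interval.

The letter $p$ occurs in no block of this interval. Otherwise $e|p|e\le D$ or $f|p|f\le D$, and $\beta$ would make $p$ free for $e$ or for $f$. Consequently $D^*[e,p]\le p|e|p$. By (4) and Lemma 3.5(a), $p$ is free for $e$ in $e|p$. This is $\gamma$, a contradiction. The claim is proved.

**Step 3: a common ordering of $S$.** Put
$$T=\{q\in S: q\text{ is early but not free for }e\},\qquad R=\{p\in S:p\text{ is not free for }f\}.$$
We have $T\subseteq R$. Indeed, let $q\in T$. Renaming $f$ as $e$ in $D[f,q]$ produces a context that is $\le q|D$, because $q$ is early for $f$ and $e$ occurs in $D$ whenever $f$ does. So if $q$ were free for $f$, it would be free for $e$ by Lemma 3.5(a).

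By the claim, $\pi_f(a)[R]$ orders $T$ in the same way as $\pi_e(a)$. Insert each letter of $S\setminus R$ into $\pi_f(a)[R]$ so that its position relative to the letters of $T$ is the same as in $\pi_e(a)$. Let $\lambda$ be the resulting ordering of $S$.

A pair ordered differently in $\lambda$ and $\pi_f(a)$ contains a letter outside $R$. So it commutes after $f$.

A pair ordered differently in $\lambda$ and $\pi_e(a)$ commutes after $e$. Otherwise neither letter is free for $e$ and at least one is early, so the pair is $\{p,q\}$ with $q\in T$. But then its order is the same in $\lambda$ and $\pi_e(a)$: by the claim if $p\in R$, and by construction if $p\notin R$.

Since $x$ is free for $z$, it follows that $x\lambda$ is a permitted permutation of $\pi_z(a)$, and that $\lambda$ is a permitted permutation of $\pi_x(a)$.

**Step 4: interchanging $z$ and $x$.** By Step 1, $a\sim'_D a_1$ for a word $a_1$ with
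$$\operatorname{fin}(a_1)=\operatorname{fin}(a),\qquad\pi_z(a_1)=x\lambda,\qquad\pi_x(a_1)=\lambda.$$
Write $a_1=gzhxr$, displaying the last occurrences of $z$ and $x$. Since $\operatorname{ini}(hxr)=x\lambda=\operatorname{ini}(xr)$, the words $a_1$ and $gzxr$ have the same traces.

The relation $zx\sim_D xz$ involves only two letters, so $zx\sim'_D xz$. Lemma 3.1 now gives
$$a\ \sim'_D\ gzxr\ \sim'_D\ gzxr\,xzr=:a_2 .$$
The word $\operatorname{fin}(a_2)$ is $\operatorname{fin}(a)$ with $z$ and $x$ interchanged. Also $a_2\sim_D b$, because $\mathbf V\subseteq\mathbf V'$. By induction $a_2\sim'_D b$, and (2) follows. ∎

## 5. The monoids $M_1$ and $M_2$

Let $K_1$ be the set of words over $\{z,p,x,y\}$ in which $z$ occurs and has a trace beginning with $px$. Let $K_2$ be the set of words over $\{z,x,y\}$ in which $z$ occurs and has a trace beginning with $x$. Put
$$\Delta_1=z|x|y,\qquad\Delta_2=z|x|z.$$
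Writing $\Delta_i=d_1|d_2|d_3$, we have $L_i=K_i\,t_1d_1^*\,t_2d_2^*\,t_3d_3^*$.

In $M_i$, each letter other than the $t_j$ is idempotent, and $t_jd_j=t_j$. By the definition of a syntactic monoid, $M_i$ satisfies $u\approx v$ exactly when
$$g\theta(u)h\in L_i\iff g\theta(v)h\in L_i$$
for all words $g,h$ and all substitutions $\theta$ over the alphabet of $L_i$.

The letters $t_1,t_2,t_3$ cut a word of $L_i$ into four *segments*. If $g\theta(u)h\in L_i$, then the image of a multiple letter of $u$ contains no $t_j$. So each factor of $u$ consisting of multiple letters is mapped into a single segment.

**Lemma 5.1.** *For $i=1,2$ we have $Q\in\mathbf N_i\subseteq\mathbf W$. The variety $\mathbf N_i$ satisfies $\overline\alpha$ and $\overline\beta$, and is tame. The variety $\mathbf N_1$ violates $\alpha$, and $\mathbf N_2$ violates $\beta$.*

*Proof.* By Fact 2.4, a word stays in $L_i$ when a segment is replaced by a word equal to it in $\mathbf R_3$. Applying a defining identity of $\mathbf W$ to a word of $L_i$ is such a replacement. By Observation 2.5, so is applying $\overline\alpha$ or $\overline\beta$. Thus $\mathbf N_i$ satisfies all these identities, and it is tame by Lemma 3.3.

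The elements $e=x$, $b=xt_1$, $c=t_2$ of $M_i$ satisfy the defining relations of $Q$, and $bc\neq0$. Every nontrivial congruence on $Q$ identifies $bc$ with $0$. So $Q$ embeds in $M_i$.

Finally, the left side of $\alpha$ lies in $L_1$ and the right side does not. The same holds for $\beta$ and $L_2$. ∎

**Lemma 5.2.** *Let $\operatorname{con}(a)=\operatorname{con}(b)$ and let $E$ be a context. Suppose that*
$$\theta(a)h\in K_i\iff\theta(b)h\in K_i$$
*for every substitution $\theta$ and word $h$ over the alphabet of $K_i$ such that*
$$z\in\operatorname{con}(\theta(a)),\qquad z\notin\operatorname{con}(h),\qquad\theta(E)\le h|\Delta_i.\tag{5}$$
*Then $a\sim_E b$ holds in $\mathbf N_i$.*

*Proof.* Apply $aa|E\approx ab|E$, in either direction, to a word of $L_i$. This alters one segment and preserves its content. So the word stays in $L_i$ unless the altered segment is the first.

In that case the two versions of the segment are $g\theta(a)\theta(a)h$ and $g\theta(a)\theta(b)h$, where the squaring of letters is absorbed into $\theta$. The images of the blocks of $E$ lie, in order, in $h$ and in the other three segments. Hence $\theta(E)\le h|\Delta_i$.

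If $z\notin\operatorname{con}(\theta(a))$ or $z\in\operatorname{con}(h)$, the trace of $z$ in the first segment is unchanged. Otherwise the hypothesis applies. ∎

For $n\ge1$ put $P=p_1\cdots p_n$ and
$$E_n=z|p_1|\cdots|p_n,\qquad F_n=z|p_1|\cdots|p_n|x|p_1|\cdots|p_n|zx .$$

**Lemma 5.3.** *The variety $\mathbf N_1$ satisfies $\beta$ and, for every $n$,*
$$p_1\cdots p_n\equiv_{z,E_n}p_n\cdots p_1.\tag{6}$$
*The variety $\mathbf N_2$ satisfies $\alpha$ and, for every $n$,*
$$zPq\cdot xqP\cdot Pq\ \sim_{F_n}\ xqP\cdot zPq\cdot Pq.\tag{7}$$

*Proof.* We use Lemma 5.2. Let $\theta$ and $h$ satisfy (5).

Each of $\alpha$, $\beta$ and (6) has the form $zuw\sim_E zvw$, where $u,v,w$ have equal content and the first block of $E$ is $z$. If $z$ occurs in $\theta(w)$, the two traces of $z$ agree. So assume that it does not. Then $z$ occurs in $\theta(z)$. As $z$ does not occur in $h$, we get $\theta(E)\le\Delta_i$.

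- *$\beta$ in $\mathbf N_1$.* Here $\theta(z)|\theta(x)|\theta(z)\le z|x|y$. This forces $\theta(x)\in z^*$, so $\theta(x)=1$ and $\theta(u)=\theta(v)$.
- *(6) in $\mathbf N_1$.* Here $\theta(z)\in z^+$, and each $\theta(p_j)$ lies in $x^*\cup y^*$. If all $\theta(p_j)$ are empty, the two words coincide. Otherwise each trace of $z$ begins with $x$ or $y$, so neither word lies in $K_1$.
- *$\alpha$ in $\mathbf N_2$.* Here $\theta(x),\theta(y)\in x^*$, so $\theta(u)=\theta(v)$.

Now consider (7). If $z$ occurs in $\theta(Pq)$, the two traces of $z$ agree. Otherwise $z$ occurs in $\theta(zx)$, and the last block of $F_n$ forces $\theta(zx)\in z^+$.

If $\theta(x)=1$, both traces equal $\operatorname{ini}(\theta(Pq)h)$. If $\theta(z)=1$, both equal $\operatorname{ini}(\theta(qP)h)$. In the remaining case,
$$z|\theta(p_j)|z|\theta(p_j)|z\le z|x|z\qquad\text{for every }j.$$
Since $\theta(p_j)$ does not contain $z$, it must be empty. Both traces then equal $\operatorname{ini}(\theta(q)h)$. ∎

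**Proposition 5.4.** *Suppose that $\mathbf V\subseteq\mathbf W$ is not a variety of bands and contains none of $M_1,\overline M_1,M_2,\overline M_2$. Then $\mathbf V$ satisfies $\alpha,\overline\alpha,\beta,\overline\beta$.*

*Proof.* **Case 1: $Q\notin\mathbf V$.** Since $\mathbf V$ is aperiodic and not a variety of bands, the two sides of each of its identities have the same simple letters.

If $\mathbf V$ contained $\mathbf R_3$, the two sides would also have the same initial part and the same traces. These determine the order of the simple letters and the contents of the factors they separate. Fact 2.1 would then give $Q\in\mathbf V$ (compare [7, Fact 8.5]).

So $\mathbf V$ contains neither $\mathbf R_3$ nor, dually, $\overline{\mathbf R}_3$. By Fact 2.4, the bands in $\mathbf V$ lie in both of these varieties. The four identities follow from Observation 2.5 and its dual.

**Case 2: $Q\in\mathbf V$.** Let $i\in\{1,2\}$. Since $M_i\notin\mathbf V$, there is an identity $u\approx v$ of $\mathbf V$ over the alphabet of $L_i$ with $u\in L_i$ and $v\notin L_i$.

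Square each letter other than the $t_j$, and replace each $t_j$ by $t_jd_j^2$. The elements of $M_i$ represented by the two sides do not change. The simple letters of the left side are now exactly $t_1,t_2,t_3$. By Fact 2.1, $\mathbf V$ therefore satisfies an identity
$$a|\Delta_i\approx b|\Delta_i,\qquad \operatorname{con}(a)=\operatorname{con}(b),\quad a\in K_i,\quad b\notin K_i.\tag{8}$$
The same argument applies to $\overline{\mathbf V}$. So $\mathbf V$ is tame by Lemma 3.3.

For $i=2$, (8) gives $ayx\sim_{\Delta_2}byx$. The two traces of $z$ are $xy$ and $yx$. Lemma 3.4(a) yields $\beta$.

For $i=1$, (8) gives $ayxp\sim_{\Delta_1}byxp$. The first trace of $z$ is $pxy$, and the second is a different permutation $\rho$ of these letters. If $\rho=pyx$, Lemma 3.4(a) yields $\alpha$. Otherwise $x$ or $y$ precedes $p$ in $\rho$. As $p$ is early for $z$, that letter is free for $z$ in $z|x|y$, by Lemmas 3.4(a) and 3.5(c). So $\gamma$ holds, and hence so does $\alpha$.

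The identities $\overline\alpha$ and $\overline\beta$ follow by duality. ∎

## 6. The varieties $\mathbf N_1$ and $\mathbf N_2$ are not finitely based

The key point is that one step of a derivation from a finite basis can use only boundedly many letters of a context with small blocks.

**Lemma 6.1.** *Let $\mathbf V$ be FB, with $Q\in\mathbf V\subseteq\mathbf W$. There is a number $k$ with the following property. Suppose that $a\sim_D b$ and that each block of $D$ contains at most two distinct letters. Then there are words $a=a_0,a_1,\dots,a_r=b$ and sets $Y_j$ of at most $k$ letters such that*
$$a_j\sim_{D[Y_j]}a_{j+1}\qquad(0\le j<r).$$
*In particular, $a\sim_D a_j$ for all $j$.*

*Proof.* Take a basis whose identities have at most $\ell$ letters, and put $k=2\ell$. Consider a derivation of $a|D\approx ab|D$ from this basis.

By Fact 2.1, each word of the derivation has the form $a_jt_1w_j$. Here $\operatorname{con}(a_j)=\operatorname{con}(a)$, and the letters $t_2,\dots,t_m$ cut $w_j$ into factors with the same contents as $D_1,\dots,D_m$. The first and last of the words $a_j$ are $\hat a$ and $\widehat{ab}$. By Fact 2.3 these are related to $a$ and $b$, respectively, in every context. So it suffices to treat one step.

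After attaching a new simple letter to each end of a basis identity, we can write the step as
$$a_jt_1w_j=\theta(u),\qquad a_{j+1}t_1w_{j+1}=\theta(v),$$
where $u\approx v$ holds in $\mathbf V$ and has at most $\ell$ multiple letters. The letter $s$ of $u$ whose image contains $t_1$ is simple. By Fact 2.1,
$$u=u'su'',\qquad v=v'sv'',\qquad\operatorname{con}(u')=\operatorname{con}(v'),\qquad\operatorname{con}(u'')=\operatorname{con}(v'').$$
Write $\theta(s)=gt_1h$.

A letter common to $u'$ and $u''$ is multiple, and its image is a factor of both $a_j$ and $w_j$. This image contains no $t_i$, so it has at most two distinct letters. Let $Y_j$ be the set of letters occurring in all these images. Then $|Y_j|\le k$.

Let $\delta$ delete the letters of $\mathcal X\setminus Y_j$. Define a substitution $\theta'$ to be $\theta$ on $\operatorname{con}(u')$ and $\delta\theta$ on $\operatorname{con}(u'')$, and put $\theta'(s)=gt_1\delta(h)$. The two prescriptions agree on common letters. Applying $\theta'$ to $u\approx v$ gives
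$$a_jt_1\delta(w_j)\approx a_{j+1}t_1\delta(w_{j+1}).$$
Square the letters of $\mathcal X$, and multiply the block following each $t_i$ on both sides by $D_i[Y_j]$. By Fact 2.3 we obtain $a_j|D[Y_j]\approx a_{j+1}|D[Y_j]$. ∎

**Proposition 6.2.** *The variety $\mathbf N_1$ is not FB.*

*Proof.* Suppose that it is. Take $k$ from Lemma 6.1 and put $n=k+3$. Apply that lemma to (6), obtaining a chain $a_0,\dots,a_r$ with
$$\pi_z(a_0)=p_1\cdots p_n,\qquad\pi_z(a_r)=p_n\cdots p_1.$$

Since $\alpha$ fails in $\mathbf N_1$, so does $\gamma$. Hence no $p_i$ is free for $z$ in $E_n$ or in any restriction of $E_n$. By Lemma 3.5(d), every $\pi_z(a_j)$ is a permutation of $p_1\cdots p_n$.

At some step the last letter of this trace changes. Say that $\pi_z(a_j)$ ends with $y$ and $\pi_z(a_{j+1})$ ends with $x\neq y$. Choose
$$p\in\{p_1,\dots,p_n\}\setminus(Y_j\cup\{x,y\}).$$
The letter $p$ is absent from $E=E_n[Y_j]$, so it is early for $z$ in $E$. By Lemma 3.5(e), this step preserves the order of $p,x$ and the order of $p,y$ in the trace. Therefore
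$$\pi_z(a_j)[p,x,y]=pxy,\qquad\pi_z(a_{j+1})[p,x,y]=pyx.$$

By Lemma 3.4(a), $pxy\equiv_{z,E}pyx$. But $E[z,p,x,y]\le z|x|y$ or $E[z,p,x,y]\le z|y|x$. In either case $\alpha$ holds, a contradiction. ∎

**Proposition 6.3.** *The variety $\mathbf N_2$ is not FB.*

*Proof.* Suppose that it is. Take $k$ from Lemma 6.1, put $n=k+1$, and apply that lemma to (7).

We have
$$F_n[z,p_i]\le z|p_i|z,\qquad F_n[x,p_i]\le p_i|x|p_i|x,$$
and $q$ does not occur in $F_n$. Since $\beta$ fails in $\mathbf N_2$, Lemma 3.5(a) shows that none of $p_1,\dots,p_n,q$ is free for $z$ or for $x$ in $F_n$. The letter $q$ is early for both. By Lemma 3.5(e), every word $a_j$ of the chain satisfies
$$\pi_z(a_j)[p_i,q]=p_iq,\qquad\pi_x(a_j)[p_i,q]=qp_i\qquad\text{for all }i.\tag{9}$$

For some $j$, the letter $z$ precedes $x$ in $\operatorname{fin}(a_j)$ and follows it in $\operatorname{fin}(a_{j+1})$. Choose $p\in\{p_1,\dots,p_n\}\setminus Y_j$.

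Substitute $z$ for $x$ in the relation $a_j\sim_{F_n[Y_j]}a_{j+1}$. The resulting context $E$ contains neither $p$ nor $q$. The resulting traces of $z$ are $\pi_x(a_j)$ and $\pi_z(a_{j+1})$. By (9) and Lemma 3.4(a),
$$qp\equiv_{z,E}pq.$$
Since $E[z,p,q]\le z|p|z$, the identity $\beta$ holds. This is a contradiction. ∎

## 7. The classification

**Proof of Theorem B.** The implication (1)⇒(2) follows from Propositions 6.2 and 6.3 and their duals. The implication (2)⇒(3) is Proposition 5.4. Condition (3) passes to subvarieties, and it implies the finite basis property by Fact 2.2 and Theorem 4.1. So (3)⇒(1).

By Lemmas 5.1 and 5.3, each of $\mathbf N_1,\overline{\mathbf N}_1,\mathbf N_2,\overline{\mathbf N}_2$ violates exactly one of the four identities, namely $\alpha,\overline\alpha,\beta,\overline\beta$ respectively. So the four varieties are pairwise incomparable. A proper subvariety of one of them contains none of the four, and is therefore FB. Hence all four are limit varieties. By (2)⇒(1), there are no others in $\mathbf W$. ∎

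**Proof of Theorem A.** By the Reduction Theorem and Theorem B, every limit variety of aperiodic monoids is on the list. It remains to check that the four new varieties differ from the fourteen known ones.

- The seven varieties in the first four rows of the table are $\mathcal J$-trivial [6]. In a $\mathcal J$-trivial monoid from $\mathbf W$ the idempotents form a semilattice, so the monoid satisfies all of $\alpha,\overline\alpha,\beta,\overline\beta$. None of the new varieties satisfies all four.
- The next four satisfy $xyxz\approx xyxzx$ or its dual. By Fact 2.1 they do not contain $Q$, whereas the new varieties do.
- The last three contain $A_0^1$, where $A_0=\langle a,b\mid a^2=a,\ b^2=b,\ ab=0\rangle$. In this monoid $(ba)^2=0\ne b^2a^2$. So these three do not lie in $\mathbf W$. ∎

## 8. Recognizing the hereditary finite basis property

A word $u$ is an *isoterm* for $\mathbf V$ if $\mathbf V$ satisfies no nontrivial identity $u\approx v$. We use four further known results.

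**(K1)** [9, 11] The variety $\mathbf O=\operatorname{var}\{xzxyty\approx xzyxty,\ xzytxy\approx xzytyx\}$ is HFB. A variety for which $xyx$ is an isoterm is HFB if and only if it lies in $\mathbf O$ or $\overline{\mathbf O}$. For such a variety, this holds exactly when $xzxyty$ is not an isoterm and at least one of $xyzxty$, $xzytxy$ is not an isoterm.

**(K2)** [14] The variety $\mathbf U=\operatorname{var}\{xyx\approx xyx^2\}$ is locally finite.

**(K3)** [5, Theorem 5.11] The variety $\mathbf P=\operatorname{var}\{xyxz\approx xyxzx\}$ has two subvarieties $\mathbf O_1,\mathbf O_2$ such that a subvariety of $\mathbf P$ is HFB if and only if it lies in one of them. In particular, both are FB.

**(K4)** [16, 17] Apart from $\mathbb J_1,\mathbb J_2$ and their duals, which lie in $\mathbf P$ or $\overline{\mathbf P}$, each variety in the table is known to be generated by a finite monoid.

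**Proof of Theorem C.** Let $\mathbf V$ be a variety of aperiodic monoids for which $xyx$ is not an isoterm. Then $\mathbf V$ satisfies one of
$$xyx\approx x^2y,\qquad xyx\approx yx^2,\qquad xyx\approx xyx^2,\qquad xyx\approx x^2yx.\tag{10}$$
This is clear for a variety of bands. Otherwise $x$ is an isoterm, so $\mathbf V$ satisfies a nontrivial identity $xyx\approx x^iyx^j$ with $i+j\ge2$. If $i+j=2$, this is one of the first two identities. If $i+j>2$, aperiodicity gives $x^2\approx x^3$, and one of the last two follows.

The identities (10) place $\mathbf V$ in $\mathbf O$, $\overline{\mathbf O}$, $\mathbf U$ and $\overline{\mathbf U}$, respectively. By (K1) and duality, it remains to treat the subvarieties of $\mathbf U$.

Let $\mathbf V\subseteq\mathbf U$. By Theorem A, (K3) and (K4), $\mathbf V$ is HFB if and only if the following three conditions hold:

- $\mathbf V$ contains no monoid from a fixed finite list of finite monoids;
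- $\mathbf V\cap\mathbf P$ lies in $\mathbf O_1$ or $\mathbf O_2$;
- $\mathbf V\cap\overline{\mathbf P}$ lies in $\overline{\mathbf O}_1$ or $\overline{\mathbf O}_2$.

Choose $k$ that bounds the orders of the listed monoids and the numbers of letters in finite bases of $\mathbf O_1$ and $\mathbf O_2$. The three conditions then depend only on the $k$-generated members of $\mathbf V$.

Let $\mathbf V^{(k)}\supseteq\mathbf V$ be the subvariety of $\mathbf U$ defined by the identities of $\mathbf V$ in at most $k$ letters. It has the same $k$-generated members as $\mathbf V$. So $\mathbf V$ is HFB if and only if $\mathbf V^{(k)}$ is.

By (K2), the free $k$-generated monoid $F$ of $\mathbf U$ is finite. Hence there are only finitely many varieties of the form $\mathbf V^{(k)}$. Take for $\mathbf H_1,\dots,\mathbf H_r$ those among them that are HFB, their duals, and $\mathbf O,\overline{\mathbf O}$. This proves the first assertion.

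A fixed finite set of identities can be tested on a multiplication table in polynomial time. This proves the second assertion.

Finally, let a finite set $\Sigma$ of identities define a variety $\mathbf V$ of aperiodic monoids. A word is an isoterm for $\mathbf V$ exactly when no single application of an identity from $\Sigma$ changes it, and this is decidable. If $xyx$ is an isoterm, (K1) decides whether $\mathbf V$ is HFB.

Otherwise, enumerate the consequences of $\Sigma$ until one of the identities (10) appears. In the first two cases $\mathbf V$ is HFB. In the third case, determine which quotients of $F$ satisfy $\Sigma$. This identifies $\mathbf V^{(k)}$ among finitely many fixed possibilities, and so decides the question. The fourth case is dual. ∎

## References

1. J. A. Green and D. Rees, On semi-groups in which $x^r=x$, *Proc. Cambridge Philos. Soc.* 48 (1952), 35–40.
2. S. V. Gusev, A new example of a limit variety of monoids, *Semigroup Forum* 101 (2020), 102–120.
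3. S. V. Gusev, Limit varieties of aperiodic monoids with commuting idempotents, *J. Algebra Appl.* 20 (2021); arXiv:1911.08574.
4. S. V. Gusev, Cross varieties of aperiodic monoids, preprint, arXiv:2608.06982.
5. S. V. Gusev, Y. X. Li and W. T. Zhang, Limit varieties of monoids satisfying a certain identity, *Algebra Colloq.* 32 (2025); arXiv:2107.07120.
6. S. V. Gusev and O. B. Sapir, Classification of limit varieties of $\mathcal J$-trivial monoids, *Comm. Algebra* 50 (2022), 3007–3027.
7. S. V. Gusev and O. B. Sapir, Limit varieties of aperiodic monoids, preprint, arXiv:2510.06854.
8. G. Higman, Ordering by divisibility in abstract algebras, *Proc. London Math. Soc.* (3) 2 (1952), 326–336.
9. M. Jackson, Finiteness properties of varieties and the restriction to finite algebras, *Semigroup Forum* 70 (2005), 159–187.
10. P. A. Kozhevnikov, On nonfinitely based varieties of groups of large prime exponent, *Comm. Algebra* 40 (2012), 2628–2644.
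11. E. W. H. Lee, Maximal Specht varieties of monoids, *Mosc. Math. J.* 12 (2012), 787–802.
12. E. W. H. Lee and J. R. Li, Minimal non-finitely based monoids, *Dissertationes Math.* 475 (2011).
13. P. Perkins, Bases for equational theories of semigroups, *J. Algebra* 11 (1969), 298–314.
14. M. V. Sapir, Problems of Burnside type and the finite basis property in varieties of semigroups, *Izv. Akad. Nauk SSSR Ser. Mat.* 51 (1987), 319–340.
15. O. B. Sapir, Finitely based monoids, *Semigroup Forum* 90 (2015), 587–614.
16. O. B. Sapir, Limit varieties of $J$-trivial monoids, *Semigroup Forum* 103 (2021), 236–260.
17. O. B. Sapir, Limit varieties generated by finite non-$J$-trivial aperiodic monoids, *Semigroup Forum* 107 (2023), 732–750.
18. S. L. Wismath, The lattices of varieties and pseudovarieties of band monoids, *Semigroup Forum* 33 (1986), 187–198.
19. W. T. Zhang and Y. F. Luo, A new example of limit variety of aperiodic monoids, preprint, arXiv:1901.02207.
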